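\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bY}{{\bf Y}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Projection complexes without forcing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bestvina, Bromberg, Fujiwara and Sisto that the projection axioms can be upgraded to the strong projection axioms, that the resulting projection complex is a quasi-tree, and that a bound on stabilizers makes a group action on it acylindrical. Forcing sequences, and the modification of the distances that precedes them, are replaced by one induction on connected graphs.
\end{abstract}

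\maketitle

\section{Introduction}

The projection complexes of Bestvina, Bromberg and Fujiwara \cite{BBF} turn a family of spaces that project to one another into a quasi-tree. For an example, let $\bY$ consist of the translates of the axis of a nontrivial element in the Cayley tree of a free group. Let $\pi_Y$ be the nearest point projection to $Y$, and put $d^\pi_Y(X,Z)=\diam(\pi_Y(X)\cup\pi_Y(Z))$. When this number is large we think of $Y$ as hiding $X$ from $Z$, and $\pi_Z(X)$ is then close to $\pi_Z(Y)$. The two sets need not coincide, even here: the second can be a segment and the first one of its endpoints.

Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS} showed that a bounded perturbation makes them coincide. They used this to streamline the construction and to obtain acylindrical actions. Recall that an isometric action is \emph{acylindrical} if for each $D$ there are $L$ and $C$ such that, whenever two points are at least $L$ apart, no more than $C$ group elements move both of them by at most $D$. Our purpose is to give a simpler proof of their main theorem, in the following form.

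\begin{thm}[Theorems \ref{perturb}, \ref{quasi-tree}, \ref{acylindrical}]\label{main}
Let $\{d^\pi_Y\}_{Y\in\bY}$ satisfy the axioms (P0)--(P4) of Section \ref{sec:roots} with constant $\theta$. There are functions $d_Y$, within $2\theta$ of $d^\pi_Y$ and preserved by every symmetry of $\{d^\pi_Y\}$, that satisfy the strong projection axioms with constant $6\theta$. For $K\ge12\theta$, the graph $\cP_K(\bY)$ on $\bY$, in which distinct $X,Z$ are adjacent when $d_Y(X,Z)\le K$ for all $Y\ne X,Z$, is a quasi-tree.

A group that acts on $\bY$ preserving $\{d_Y\}$ acts isometrically on $\cP_K(\bY)$. This action is acylindrical provided that, for some $N$ and $B$, any $N$ distinct elements of $\bY$ are simultaneously fixed by at most $B$ group elements.
\end{thm}

The three theorems in the heading contain Theorems 4.1, 3.5 and 3.9 of \cite{BBFS} respectively, including the statements about projection maps and the weaker hypothesis on stabilizers. The constants there are $11\theta$ and $33\theta$ in place of $6\theta$ and $12\theta$. Sections \ref{sec:axioms} and \ref{sec:complex} use only the strong axioms, so they also apply to the perturbation constructed in \cite{BBFS}.

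The main simplification is in the perturbation, for which the only earlier proof we know is that of \cite{BBFS} and its abridgement \cite{sample}. In \cite{BBFS} the distances are first modified, following \cite{BBF}, to gain a monotonicity property. This is used to develop a theory of maximal forcing sequences, whose penultimate terms define a second modification. The argument passes through eleven intermediate statements. We start instead from what has to be achieved. For each $Z$, join $X$ to $Y$ when one hides the other from $Z$. The new projection to $Z$ must be constant on the components of this graph. One lemma shows that each component contains a unique element, its \emph{root}, that hides all the others, and we project the root in place of $X$. Roots are akin to the barriers of \cite{BBF} and to the common greatest elements of \cite[Lemma 3.3]{BBFS}. Those are attached to paths in the projection complex once the distances have been modified, whereas roots come directly from the original axioms.

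The rest of the proof shortens known arguments. Standard paths are from \cite{BBF,BBFS}. Nairne \cite{Nairne} showed that the standard paths to a base vertex form a spanning tree quasi-isometric to $\cP_K(\bY)$, relying on the total order, the description of triangles and the distance estimate of \cite{BBFS}. We obtain his tree from a single lemma about intervals, whose proof isolates a computation in \cite[Lemma 3.6]{BBFS}, and we compare the two metrics one edge at a time, at the cost of a worse multiplicative constant. Acylindricity then follows by the counting argument of \cite{BBFS}, carried out in two such trees. No outside result is used. In particular, we do not need Manning's bottleneck criterion \cite{Manning}.

\section{Axioms}\label{sec:axioms}

Let $\bY$ be a set, with a function $d_Y\colon(\bY\setminus\{Y\})^2\to[0,\infty]$ for each $Y\in\bY$. The \emph{strong projection axioms} of \cite{BBFS}, with constant $\theta\ge0$, ask that the following hold whenever the terms are defined:
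\begin{enumerate}
\item[{\bf (SP 1)}] $d_Y(X,Z)=d_Y(Z,X)$;
\item[{\bf (SP 2)}] $d_Y(X,W)\le d_Y(X,Z)+d_Y(Z,W)$;
\item[{\bf (SP 3)}] $d_Y(X,Z)>\theta$ implies $d_Z(X,\cdot)=d_Z(Y,\cdot)$;
\item[{\bf (SP 4)}] $d_Y(X,X)\le\theta$;
\item[{\bf (SP 5)}] given $X$ and $Z$, only finitely many $Y$ have $d_Y(X,Z)>\theta$.
\end{enumerate}
In this section and the next we assume these axioms and fix $K\ge2\theta$. Symmetry will be used without comment. Put
$$\bY_K(X,Z)=\{Y\ne X,Z: d_Y(X,Z)>K\},\qquad [X,Z]=\bY_K(X,Z)\cup\{X,Z\}.$$
These sets are finite, and $[X,X]=\{X\}$. The next lemma says that they split like intervals in a tree.

\begin{lemma}\label{intervals}
\leavevmode
\begin{enumerate}
\item If $d_Y(X,Z)>\theta$, then $\bY_K(X,Y)$ and $\bY_K(Y,Z)$ are disjoint subsets of $\bY_K(X,Z)$.
\item If $Y\in[X,Z]$, then $[X,Y]\cup[Y,Z]=[X,Z]$ and $[X,Y]\cap[Y,Z]=\{Y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
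Suppose $d_Y(X,Z)>\theta$. If $d_W(X,Y)>\theta$, then (SP 3) gives $d_Y(W,Z)=d_Y(X,Z)>\theta$. So $W\ne Z$ by (SP 4), and a second use of (SP 3) gives
\begin{equation}\label{swap}
d_W(X,Z)=d_W(X,Y),\qquad d_W(Y,Z)=d_W(Y,Y)\le\theta.
\end{equation}
Thus every $W\in\bY_K(X,Y)$ lies in $\bY_K(X,Z)$ and not in $\bY_K(Y,Z)$. Exchanging $X$ and $Z$ completes the proof of (1).

In (2) we may assume $Y\in\bY_K(X,Z)$. By (1), it remains to show that any other $W\in\bY_K(X,Z)$ lies in $\bY_K(X,Y)\cup\bY_K(Y,Z)$. Since $d_W(X,Z)>2\theta$, by (SP 2) we may assume $d_W(X,Y)>\theta$, exchanging $X$ and $Z$ if necessary. Then $d_W(X,Y)>K$ by \eqref{swap}.
\end{proof}

\section{The projection complex}\label{sec:complex}

The \emph{projection complex} $\cP_K(\bY)$ is the graph on $\bY$ in which distinct $X,Z$ are adjacent when $\bY_K(X,Z)=\emptyset$. We write $d$ for its path metric. Call an embedded path $X_0,\dots,X_n$ \emph{standard} if $[X_i,X_n]=\{X_i,\dots,X_n\}$ for every $i$.

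\begin{lemma}\label{standard}
For all $X,Z\in\bY$ there is a unique standard path from $X$ to $Z$. Its reverse is the standard path from $Z$ to $X$.
\end{lemma}

\begin{proof}
For existence we induct on $|[X,Z]|$, the case $X=Z$ being trivial. Choose $X_1\in[X,Z]\setminus\{X\}$ minimizing $|[X,X_1]|$. By Lemma \ref{intervals}(2) an element of $\bY_K(X,X_1)$ would be a better choice, so $X_1$ is adjacent to $X$. The same lemma now gives $[X_1,Z]=[X,Z]\setminus\{X\}$, and we continue with the standard path from $X_1$ to $Z$.

A standard path $X=X_0,\dots,X_n=Z$ lists the elements $Y\in[X,Z]$ in strictly decreasing order of $|[Y,Z]|$, so it is unique. Lemma \ref{intervals}(2) gives $[X,X_i]=\{X_0,\dots,X_i\}$, so its reverse is standard.
\end{proof}

Following Nairne \cite{Nairne}, let $T_Z$ be the union of the standard paths ending at $Z$. Terminal segments of standard paths are standard, so two of these paths agree from their first common vertex on. Hence $T_Z$ is a spanning tree of $\cP_K(\bY)$, and its arc from $X$ to $Z$ is the standard path. Write $t_Z$ for the path metric of $T_Z$.

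\begin{thm}\label{quasi-tree}
Let $K\ge2\theta$. For every $Z\in\bY$ we have $d\le t_Z\le6d$ on $\bY\times\bY$. In particular, $\cP_K(\bY)$ is quasi-isometric to a tree.
\end{thm}

\begin{proof}
It suffices to show that $t_Z(X,X')\le6$ when $X$ and $X'$ are adjacent in $\cP_K(\bY)$. We claim that the standard path $X=X_0,\dots,X_n=Z$ meets $[X',Z]$ within three steps. This is clear if $n\le3$. Otherwise put $Y=X_2$, so that
$$X_1\in\bY_K(X,Y),\qquad Y\in\bY_K(X,Z),\qquad X_3\in\bY_K(Y,Z).$$
Since $\bY_K(X,X')$ is empty and $\bY_K(X,Y)$ is not, we have $Y\ne X'$, and Lemma \ref{intervals}(1) forces $d_Y(X,X')\le\theta$. Hence $d_Y(X',Z)>K-\theta\ge\theta$, and Lemma \ref{intervals}(1) puts $X_3$ in $\bY_K(X',Z)$, as claimed.

So the arcs of $T_Z$ from $X$ and from $X'$ to $Z$ merge at most three steps from $X$. By symmetry they merge at most three steps from $X'$.
\end{proof}

Now let a group $G$ act on $\bY$ with $d_{gY}(gX,gZ)=d_Y(X,Z)$. It then acts on $\cP_K(\bY)$ by graph automorphisms that take standard paths to standard paths. As in \cite{BBFS}, the point of the next proof is that an element which nearly fixes both ends of a long standard path shifts its middle part along the path.

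\begin{thm}\label{acylindrical}
Let $K\ge2\theta$. Suppose there are $N$ and $B$ such that, for all $X$ and $Z$, any $N$ distinct elements of $\bY_K(X,Z)$ are simultaneously fixed by at most $B$ elements of $G$. Then $G$ acts acylindrically on $\cP_K(\bY)$.
\end{thm}

\begin{proof}
Let $D$ be a positive integer, put $M=6D$, and suppose $d(X,Z)\ge2M+N$. Let $g\in G$ move both $X$ and $Z$ by at most $D$. Let $X_0,\dots,X_n$ be the standard path from $X$ to $Z$, and let $V_0,\dots,V_{n+s}$ be the standard path from $X$ to $gZ$. This defines an integer $s=s(g)$.

In $T_X$, the paths $(X_i)$ and $(V_j)$ are arcs with the same initial point, and by Theorem \ref{quasi-tree} their terminal points are at most $M$ apart. So $|s|\le M$, and $V_j=X_j$ for $0\le j\le n+s-M$. In $T_{gZ}$, the paths $(gX_i)$ and $(V_j)$ are arcs with the same terminal point, and their initial points are at most $M$ apart. So $gX_i=V_{i+s}$ for $M\le i\le n$. Together these give
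$$gX_i=X_{i+s}\qquad\text{for }M\le i\le n-M.$$
Since $n\ge2M+N$, the integer $s$ determines $g$ on at least $N$ elements of $\bY_K(X,Z)$. Each value of $s$ therefore arises from at most $B$ elements $g$, and there are at most $(2M+1)B$ in all.
\end{proof}

\section{Roots}\label{sec:roots}

We now start from functions $d^\pi_Y\colon(\bY\setminus\{Y\})^2\to[0,\infty]$ that satisfy only the axioms of \cite{BBF}, for some $\theta\ge0$:
\begin{enumerate}
\item[{\bf (P0)}] $d^\pi_Y(X,X)\le\theta$;
\item[{\bf (P1)}] $d^\pi_Y(X,Z)>\theta$ implies $d^\pi_X(Y,Z)\le\theta$;
\item[{\bf (P2)}] given $X$ and $Z$, only finitely many $Y$ have $d^\pi_Y(X,Z)>\theta$;
\item[{\bf (P3)}] $d^\pi_Y(X,Z)=d^\pi_Y(Z,X)$;
\item[{\bf (P4)}] $d^\pi_Y(X,W)\le d^\pi_Y(X,Z)+d^\pi_Y(Z,W)$.
\end{enumerate}
We say that they \emph{come from projections} if each $Y$ is a metric space and $d^\pi_Y(X,Z)=\diam(\pi_Y(X)\cup\pi_Y(Z))$ for given nonempty subsets $\pi_Y(X)\subseteq Y$.

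\begin{thm}\label{perturb}
If $\{d^\pi_Y\}$ satisfy (P0)--(P4) with constant $\theta$, then there are $\{d_Y\}$ satisfying (SP 1)--(SP 5) with constant $6\theta$, such that:
\begin{enumerate}
\item $d^\pi_Y-2\theta\le d_Y\le d^\pi_Y+2\theta$.
\item If the $d^\pi_Y$ come from projections $\pi_Y$, then the $d_Y$ come from projections $\pi'_Y$, with $\pi'_Y(X)$ contained in the closed $\theta$-neighborhood of $\pi_Y(X)$.
\item A group action that preserves $\{d^\pi_Y\}$ preserves $\{d_Y\}$. In (2), an action that preserves the metrics and $\{\pi_Y\}$ preserves $\{\pi'_Y\}$.
\end{enumerate}
\end{thm}

\subsection{Connected sets have roots}

Fix $Z\in\bY$. The edges of the following graph are the pairs that we intend to make indistinguishable from the point of view of $Z$.

\begin{definition}
Let $\Gamma_Z$ be the graph on $\bY\setminus\{Z\}$ in which distinct $X,Y$ are adjacent when
$$d^\pi_Y(X,Z)>4\theta\quad\text{or}\quad d^\pi_X(Y,Z)>4\theta.$$
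A set $S$ of vertices is \emph{connected} if it is nonempty and spans a connected subgraph. A \emph{root} of $S$ is an element $R\in S$ such that $d^\pi_R(X,Z)>2\theta$ for every $X\in S\setminus\{R\}$.
\end{definition}

If $R$ is a root of $S$, then (P1) gives
\begin{equation}\label{root}
d^\pi_X(R,Z)\le\theta\quad\text{and}\quad d^\pi_Z(X,R)\le\theta\qquad\text{for all }X\in S\setminus\{R\}.
\end{equation}
By the first inequality, a set has at most one root.

The next lemma is the heart of the matter. Errors do not accumulate in its proof because each new inequality is deduced from an edge of $\Gamma_Z$, where there is $2\theta$ to spare.

\begin{lemma}\label{roots}
Every connected set $S$ in $\Gamma_Z$ has a root.
\end{lemma}

\begin{proof}
For finite $S$ we induct on $|S|$. The case $|S|\le2$ is immediate from the definition. If $|S|\ge3$, let $X$ and $X'$ be two leaves of a spanning tree of $S$. Deleting either one leaves a connected set, so $S\setminus\{X'\}$ has a root $R$ and $S\setminus\{X\}$ has a root $R'$. If $R=R'$, this is a root of $S$. Otherwise, by (P1) and symmetry, we may assume $d^\pi_{R'}(R,Z)\le\theta$. Then $R$ cannot belong to $S\setminus\{X\}$, so $R=X$. We show that $d^\pi_X(X',Z)>2\theta$, which makes $X$ a root of $S$.

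Every $W\in S\setminus\{X\}$ satisfies $d^\pi_X(W,R')\le\theta$. For $W=R'$ this is (P0), and for the other $W$ it follows from (P1), since
$$d^\pi_{R'}(W,X)\ge d^\pi_{R'}(W,Z)-d^\pi_{R'}(X,Z)>\theta.$$
Let $V$ be a neighbor of $X$ in $S\setminus\{X'\}$. As $X$ is the root of that set, \eqref{root} gives $d^\pi_V(X,Z)\le\theta$, so adjacency means that $d^\pi_X(V,Z)>4\theta$. Therefore
$$d^\pi_X(X',Z)\ge d^\pi_X(V,Z)-d^\pi_X(V,R')-d^\pi_X(X',R')>2\theta.$$

Now suppose that $S$ is infinite and has no root. Pick $X\in S$, and let $F$ consist of $X$ and those $Y\in S\setminus\{X\}$ with $d^\pi_Y(X,Z)>2\theta$. By (P2), $F$ is finite. For each $Y\in F$ choose $W_Y\in S\setminus\{Y\}$ with $d^\pi_Y(W_Y,Z)\le2\theta$. Some finite connected subset of $S$ contains $X$ and all the $W_Y$. Its root $R$ lies in $F$, contradicting the choice of $W_R$.
\end{proof}

\subsection{Modifying the distances}

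\begin{proof}[Proof of Theorem \ref{perturb}]
For $X\ne Z$ let $r_Z(X)$ be the root of the component of $\Gamma_Z$ containing $X$, and define
$$d_Z(X,W)=d^\pi_Z\bigl(r_Z(X),r_Z(W)\bigr).$$
If there are projections, put $\pi'_Z(X)=\pi_Z(r_Z(X))$. By \eqref{root} and (P0) we have $d^\pi_Z(X,r_Z(X))\le\theta$. This gives (2) and, with (P4), also (1). Roots are unique, so any $g$ preserving $\{d^\pi_Y\}$ satisfies $r_{gZ}(gX)=g\,r_Z(X)$, which gives (3).

Axioms (SP 1), (SP 2) and (SP 4) are inherited from (P3), (P4) and (P0). If $d_Y(X,Z)>6\theta$, then $d^\pi_Y(X,Z)>4\theta$ by (1). So (SP 5) follows from (P2). Moreover, in this case $X$ and $Y$ are adjacent in $\Gamma_Z$, so $r_Z(X)=r_Z(Y)$, and (SP 3) follows.
\end{proof}

Theorem \ref{main} is obtained by applying Theorems \ref{quasi-tree} and \ref{acylindrical} to these functions $d_Y$, with $6\theta$ in place of $\theta$.

\end{document}
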